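\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Pch}{\boldsymbol{P}}
\newcommand{\QP}{\boldsymbol{Q}_{P}}
\newcommand{\RP}{\boldsymbol{R}_{P}}
\newcommand{\QL}{\boldsymbol{Q}_{\text{\L}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\RPA}{\mathsf{RPA}}
\newcommand{\rp}{\mathbf{RP}}
\newcommand{\rg}{\mathbf{RG}}
\newcommand{\rl}{\textup{\textbf{R\L}}}
\DeclareMathOperator{\QQ}{Q}
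\DeclareMathOperator{\VV}{V}

\begin{document}

\title[Structural completeness with rational constants]{Short proofs for structural completeness in logics with rational constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Admissible rule, structural completeness, $\mathcal Q$-universality, product logic, rational constants, ordered abelian group}

\begin{abstract}
Gispert, Hanikov\'a, Moraschini, and Stronkowski found a base for the admissible rules of rational product logic $\rp$, classified its structurally complete extensions, and showed that rational product algebras form a $\mathcal Q$-universal variety. We give simpler proofs of these theorems in full. The base comes from one step of Fourier--Motzkin elimination and one lexicographic product; no earlier completeness theorem for the real algebra with constants is needed. The proof of $\mathcal Q$-universality reduces to a single family of rules. Our method also recovers their results on structural completeness in rational G\"odel and {\L}ukasiewicz logics.
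\end{abstract}

\maketitle

\section{Introduction}

The admissible rules of a fuzzy logic can change considerably when names for the rational truth values are added to its language. This paper explains the change, in the case of product logic, by two elementary facts about ordered abelian groups.

A rule is \emph{admissible} in a logic if adding it creates no new theorems, and the logic is \emph{structurally complete} if it already derives every such rule. The classical theory, which concerns intermediate and modal logics, is presented in \cite{Ry97}. Among fuzzy logics, G\"odel logic and product logic are structurally complete, as are all their extensions \cite{DW73,CM09}. {\L}ukasiewicz logic is not, and Je\v r\'abek \cite{Je10} gave a base for its admissible rules. Truth constants have been studied since the work of Pavelka \cite{Pa79}. Adding the rational ones to these three logics yields the logics $\rg$, $\rp$, and $\rl$; see \cite{Ha98,SCEGN06}, and \cite{EGN08} for their semantics over the rationals.

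Structural completeness in these expansions was settled by Gispert, Hanikov\'a, Moraschini, and Stronkowski \cite{GHMS}.\footnote{Results of \cite{GHMS} are numbered as in its arXiv version of August 2021.} Their main result is the description of $\rp$, which has two parts. First, the variety $\RPA$ of rational product algebras is $\mathcal Q$-universal. Second, the admissible rules of $\rp$ are those valid in the rational unit interval $\QP$, and they have the base
\[
\boldsymbol c_q\lor z\rhd z\quad(0<q<1),\qquad
(\boldsymbol c_p\leftrightarrow x^n)\lor z\rhd z\quad(\sqrt[n]{p}\notin\Rat).
\]
Decidability and the classification of structurally complete extensions follow from this base. Our aim is to simplify the proofs of both parts. We know of no proofs other than the original ones.

In \cite{GHMS} the base is reached through the real unit interval $\RP$. Two theorems of Savick\'y, Cignoli, Esteva, Godo, and Noguera \cite[Thms.~5.3 and 5.4]{SCEGN06} lead to $\RP$, and each is followed by a separate descent to $\QP$. One descent is a continuity argument by induction on terms. The other uses compatible bases for a free abelian group and a subgroup, followed by a simultaneous approximation with error bounds. We replace both imported theorems and both descents by two short lemmas. Lemma~\ref{lem:retract} chooses rational values directly, one generator at a time. Lemma~\ref{lem:lex} removes unwanted roots from an arbitrary chain by recording the name of each constant in a second, infinitesimal coordinate. The first lemma is a known kind of fact about dense ordered groups, belonging to the theory of Robinson and Zakon \cite{RZ60} and Weispfenning \cite{We90}, and we prove it by Fourier--Motzkin elimination. The second is a use of lexicographic products that we have not seen elsewhere.

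For $\mathcal Q$-universality we keep the algebras and the lattice map of \cite{GHMS}, as well as their appeal to the criterion of Adams and Dziobiak \cite{AD94}. The seven claims of the original verification are replaced by two short lemmas, because one family of rules gives both surjectivity and preservation of joins.

Sections~\ref{sec:qv}--\ref{sec:fuzzy} contain the background, including the passage from chains to rules, which follows \cite{GHMS} and is proved here in full. Sections~\ref{sec:ext} and~\ref{sec:sc} prove the two parts of the main result. Sections~\ref{sec:g} and~\ref{sec:l}, on which nothing else depends, apply the method to $\rg$ and $\rl$. We neither use nor reprove the description of the lattice of axiomatic extensions of $\rg$ in \cite[Sec.~7]{GHMS}.

\section{Varieties and quasivarieties}\label{sec:qv}

Our general reference is \cite{Go98}. We write $\VV(\K)$ and $\QQ(\K)$ for the variety and the quasivariety generated by a class $\K$. The members of $\QQ(\K)$ are the algebras that embed into products of ultraproducts of members of $\K$. The free algebra $\F_\K$ on denumerably many generators depends only on $\VV(\K)$ and embeds into a product of members of $\K$.

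Say that $\A$ \emph{partially embeds} into $\B$ if every finite $E\subseteq A$ has an injection into $B$ that preserves the basic operations, constants included, whenever their arguments and value lie in $E$. Then $\A$ satisfies every universal sentence true in $\B$, and in particular $\A\in\QQ(\B)$.

Let $\mathcal L(\K)$ be the lattice of subquasivarieties of a quasivariety $\K$. One calls $\K$ \emph{$\mathcal Q$-universal} if $\mathcal L(\N)$ is a homomorphic image of a sublattice of $\mathcal L(\K)$ for every quasivariety $\N$ in a finite language. In that case $\mathcal L(\K)$ has at least continuum many elements and satisfies no nontrivial lattice equation \cite[Ch.~5]{Go98}. As in \cite{GHMS}, the language of $\K$ itself may be infinite.

Let $\mathcal S$ be the lattice, under inclusion, of those families of finite sets of primes that contain $\emptyset$ and are closed under binary unions.

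\begin{Theorem}[Adams and Dziobiak {\cite[proof of Thm.~3.3]{AD94}}]\label{thm:AD}
A quasivariety is $\mathcal Q$-universal if it has a subquasivariety $\M$ such that $\mathcal S$ is a homomorphic image of $\mathcal L(\M)$.
\end{Theorem}

\section{Structural completeness}\label{sec:adm}

Logics are finitary, substitution invariant consequence relations. A \emph{rule} $\Gamma\rhd\varphi$ has a finite set $\Gamma$ of premises. It is \emph{active} if some substitution turns all its premises into theorems, and \emph{passive} otherwise. It is \emph{admissible} if every such substitution also turns $\varphi$ into a theorem. Adding all admissible rules to a logic gives its \emph{structural completion}. A \emph{base} is a set of rules whose addition has the same effect.

A logic is \emph{structurally complete} (SC) if it derives all its admissible rules. It is \emph{actively} (ASC) or \emph{passively} (PSC) structurally complete if it derives the active or the passive ones, respectively. It is \emph{hereditarily} structurally complete (HSC) if all its extensions are SC.

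A \emph{solution} of a set of formulas in an algebra is an assignment that gives each of them the value $1$. A rule \emph{holds} in the algebra if every solution of its premises solves its conclusion. Each logic below is \emph{algebraized} by a quasivariety $\K$: it derives exactly the rules that hold in $\K$, and its extensions correspond in this way to the subquasivarieties of $\K$ \cite{BP89}. Substitutions amount to assignments in $\F_\K$. Hence a rule is admissible exactly when it holds in $\F_\K$, and active exactly when its premises have a solution there. In particular, the structural completion is algebraized by $\QQ(\F_\K)$; see \cite{Be91}.

\section{Fuzzy logic}\label{sec:fuzzy}

A \emph{BL-algebra} is a bounded commutative integral residuated lattice that satisfies $(x\to y)\lor(y\to x)\approx1$ and $x\land y\approx x\cdot(x\to y)$. We abbreviate $(x\to y)\land(y\to x)$ by $x\leftrightarrow y$; its value is $1$ exactly when $x=y$. A \emph{filter} is a nonempty upset closed under multiplication. Every filter $F$ is the class of $1$ in a unique congruence, and the quotient is a chain if $a\lor b\in F$ always implies $a\in F$ or $b\in F$. Every BL-algebra is a subdirect product of chains \cite[Sec.~2.3]{Ha98}. Additional constants do not affect these facts.

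The multiplications $ab$, $\min(a,b)$, and $\max(0,a+b-1)$ make $[0,1]$ into three BL-algebras. They generate the varieties of \emph{product}, \emph{G\"odel}, and \emph{MV-algebras}. A \emph{rational} algebra of one of these kinds has, in addition, constants $\boldsymbol c_q$ for $q\in[0,1]\cap\Rat$, subject to the \emph{bookkeeping axioms}. These say that $q\mapsto\boldsymbol c_q$ is a homomorphism from the rational subalgebra of the corresponding algebra on $[0,1]$. The three resulting varieties algebraize $\rp$, $\rg$, and $\rl$. We write $\RP$ for the product algebra $[0,1]$ with $\boldsymbol c_q=q$, and $\QP$ for its rational subalgebra.

We need the usual prime filter lemma.

\begin{Lemma}\label{lem:prime}
Let $\A$ be a BL-algebra, possibly with constants, and let $J\subseteq A\smallsetminus\{1\}$ be closed under $\lor$. Some homomorphism from $\A$ onto a chain sends no element of $J$ to $1$.
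\end{Lemma}

\begin{proof}
Take a filter $F$ maximal among those disjoint from $J$. If $a,b\notin F$, then $fa^n\leq d$ and $fb^n\leq d$ for some $f\in F$, $d\in J$, and $n\geq 1$. Thus $f\cdot(a\lor b)^n=fa^n\lor fb^n\leq d$, where the equality holds because it holds in chains. So $a\lor b\notin F$, and $\A/F$ is the required chain.
\end{proof}

Let $T$ be a nonempty set of formulas in at most the variable $x$. A chain \emph{omits} $T$ if no member of $T$ has a solution in it. The next proposition isolates the arguments used for \cite[Thm.~6.1, Cors.~6.6 and 6.7]{GHMS}.

\begin{Proposition}\label{prop:omit}
Let $\vdash$ be algebraized by a nontrivial quasivariety $\K$ of BL-algebras with constants, and put $\W=\VV(\K)$. Assume that
\begin{enumerate}
\item[\textup{(A)}] every chain in $\W$ that omits $T$ satisfies the universal theory of $\F_\W$;
\item[\textup{(B)}] every nontrivial chain in $\W$ is a homomorphic image of a chain in $\W$ that omits $T$.
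\end{enumerate}
Then:
\begin{enumerate}[\normalfont(i)]
\item the chains in $\W$ that omit $T$ generate the quasivariety $\QQ(\F_\W)$, and the rules $\delta(x)\lor z\rhd z$ with $\delta\in T$ form a base for $\vdash$;
\item $\vdash$ is ASC if and only if it is SC;
\item $\vdash$ is PSC if and only if it derives all rules $\delta_1(x_1)\lor\dots\lor\delta_k(x_k)\rhd0$ with $\delta_1,\dots,\delta_k\in T$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Let $\mathsf C$ be the class of chains in $\W$ that omit $T$. By (B), $\VV(\mathsf C)=\W$, so $\F_\W\in\QQ(\mathsf C)$. With (A), this gives $\QQ(\F_\W)=\QQ(\mathsf C)$. The rules clearly hold in $\mathsf C$.

Conversely, suppose that they hold in $\A\in\W$, and let $a\neq1$ in $\A$. No join $a\lor\delta_1(b_1)\lor\dots\lor\delta_k(b_k)$ with $\delta_i\in T$ equals $1$, since the rules would allow us to delete the $\delta_i(b_i)$ one by one. Lemma~\ref{lem:prime}, applied to the set of these joins, maps $\A$ onto a member of $\mathsf C$ without sending $a$ to $1$. As $a$ was arbitrary, $\A$ embeds into a product of members of $\mathsf C$.

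(ii): Substituting $1$ for $z$ shows that the rules of the base are active.

(iii): The premise of such a rule has no solution in a member of $\mathsf C$. Since $\F_\W$ maps into one, the rule is passive. Conversely, suppose that all these rules hold in $\K$. By Lemma~\ref{lem:prime}, each nontrivial $\A\in\K$ maps onto a member of $\mathsf C$. A finite set of formulas solvable in $\A$ is solvable in this image and, by (A), in $\F_\W$. So the premises of a passive rule are solvable in no nontrivial member of $\K$, and the rule holds in $\K$.
\end{proof}

\section{Extensions of rational product logic}\label{sec:ext}

Without constants, product logic has just three extensions.

\begin{Theorem}[{\cite[Cor.~3.22]{CM09}}]\label{thm:CM}
The only quasivarieties of product algebras are the varieties of trivial algebras, of Boolean algebras, and of all product algebras. Their logics are HSC.
\end{Theorem}

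The contrast with $\rp$ is expressed by the first part of the main result.

\begin{Theorem}[{\cite[Thm.~5.4]{GHMS}}]\label{thm:univ}
The variety $\RPA$ is $\mathcal Q$-universal. Hence the extensions of $\rp$ form a lattice of size $2^{\aleph_0}$ in which every nontrivial lattice equation fails.
\end{Theorem}

We work in $\M=\QQ(\RP)$. In this section $X,Y,Z$ are finite sets of primes. Following \cite{GHMS}, let $\A_X$ be the subalgebra of $\RP^X$ generated by $u_X=(1/\sqrt p)_{p\in X}$, and put
\[
\gamma_X(z)=\bigvee_{p\in X}(z^2\leftrightarrow\boldsymbol c_{1/p}).
\]
Thus $\A_\emptyset$ is trivial and $\gamma_\emptyset=0$. In $\RP$, and hence in each of its ultrapowers, the only solutions of $\gamma_X$ are the real numbers $1/\sqrt p$ with $p\in X$. In particular,
\begin{equation}\label{eq:solve}
u_Y\text{ solves }\gamma_X\iff Y\subseteq X.
\end{equation}

\begin{Lemma}\label{lem:solutions}
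Let $b$ solve $\gamma_X$ in $\B\in\M$.
\begin{enumerate}[\normalfont(i)]
\item For some $Y\subseteq X$, there is an embedding $\A_Y\to\B$ with $u_Y\mapsto b$.
\item If $\B=\A_Z$, then $Z\subseteq X$ and $b=u_Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Embed $\B$ into a product of ultrapowers of $\RP$. Each coordinate of $b$ is $1/\sqrt p$ for some $p\in X$. Let $Y$ be the set of primes that occur. Then $b$ and $u_Y$ have the same set of coordinate values, so they satisfy the same equations.

(ii): For $q\in Z$, the $q$-th coordinate of every element of $\A_Z$ lies in the field $\Rat(\sqrt q)$. This field contains $1/\sqrt p$, for a prime $p$, only if $p=q$.
\end{proof}

For a subquasivariety $\N$ of $\M$, let
\[
h(\N)=\{X:\A_X\in\N\}.
\]
This family belongs to $\mathcal S$, because $\A_\emptyset$ is trivial and restriction embeds $\A_{X\cup Y}$ into $\A_X\times\A_Y$.

\begin{Lemma}\label{lem:bound}
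Let $\K\subseteq\M$ and $S\in\mathcal S$. Suppose that, for every $X$, each solution of $\gamma_X$ in a member of $\K$ solves some $\gamma_Y$ with $Y\subseteq X$ and $Y\in S$. Then $h(\QQ(\K))\subseteq S$.
\end{Lemma}

\begin{proof}
Let $\A_X\in\QQ(\K)$, and let $Z$ be the largest member of $S$ contained in $X$. By assumption, the rule $\gamma_X(z)\rhd\gamma_Z(z)$ holds in $\K$, and hence in $\A_X$. Evaluating it at $u_X$ and using \eqref{eq:solve}, we get $X=Z\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The map $h\colon\mathcal L(\M)\to\mathcal S$ preserves intersections, and therefore order. By Lemma~\ref{lem:solutions}(i), Lemma~\ref{lem:bound} applies to $\K=\N_1\cup\N_2$ and $S=h(\N_1)\lor h(\N_2)$. So $h$ preserves joins. By Lemma~\ref{lem:solutions}(ii), it also applies to any $S\in\mathcal S$ and $\K=\{\A_Z:Z\in S\}$, which gives $h(\QQ(\K))=S$. So $h$ is onto, and Theorem~\ref{thm:AD} applies. There are at most $2^{\aleph_0}$ extensions because the language is countable.
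\end{proof}

\section{Structural completeness in rational product logic}\label{sec:sc}

We turn to the second part of the main result. In this section $T$ consists of the formulas
\[
\boldsymbol c_q\qquad\text{and}\qquad\boldsymbol c_p\leftrightarrow x^n,
\]
where $p,q\in(0,1)\cap\Rat$, $n\geq1$, and $\sqrt[n]p$ is irrational. The next two theorems and their proofs remain valid if we keep just one of the formulas $\boldsymbol c_q$, chosen arbitrarily.

\begin{Theorem}[{\cite[Thm.~6.1]{GHMS}}]\label{thm:base}
The structural completion of $\rp$ is algebraized by $\QQ(\QP)$. The rules $\delta(x)\lor z\rhd z$ with $\delta\in T$ form a base for the admissible rules of $\rp$.
\end{Theorem}

\begin{Theorem}[{\cite[Thm.~6.2]{GHMS}}]\label{thm:chains}
A rational product algebra satisfies the universal theory of $\QP$ if and only if it is a chain that omits $T$.
\end{Theorem}

\begin{Corollary}[{\cite[Cor.~6.3]{GHMS}}]\label{cor:dec}
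Admissibility in $\rp$ is decidable.
\end{Corollary}

\begin{Corollary}[{\cite[Thm.~6.4, Cors.~6.5--6.7]{GHMS}}]\label{cor:class}
For an extension of $\rp$, the properties HSC, SC, and ASC are equivalent. They hold exactly when it is algebraized by $\QQ(\QP)$ or by a proper subvariety of $\RPA$, of which there are three. An extension is PSC if and only if it is SC or derives every rule
\[
\boldsymbol c_q\lor\bigvee_{i=1}^k(\boldsymbol c_{p_i}\leftrightarrow x_i^{n_i})\rhd0
\]
with $k\geq0$, with $q,p_1,\dots,p_k\in[0,1)\cap\Rat$, and with each $\sqrt[n_i]{p_i}$ irrational.
\end{Corollary}

An \emph{$o$-group} is a totally ordered abelian group, written multiplicatively. Examples are the groups $\Rat_+$ and $\Real_+$ of positive rationals and reals. Given an $o$-group $G$, adjoin an absorbing least element $0$ to $\{g\in G:g\leq1\}$. Put $a\to b=1$ if $a\leq b$, and $a\to b=b/a$ otherwise, where $0/a=0$. The resulting algebras $\Pch(G)$ are, up to isomorphism, exactly the nontrivial product chains; see \cite[Thm.~2]{HGE96} and \cite[Sec.~4.1]{Ha98}. Since $a\to b=\min(1,b/a)$ for nonzero $a,b$, every order preserving group homomorphism $G\to H$ induces a homomorphism $\Pch(G)\to\Pch(H)$.

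It follows that an order preserving homomorphism $\iota\colon\Rat_+\to G$, injective or not, turns $\Pch(G)$ into a rational product chain $\Pch(G,\iota)$, with $\boldsymbol c_q=\iota(q)$ for $q>0$. Every nontrivial rational product chain has this form. Indeed, for $q>0$ the axiom $\boldsymbol c_q\to0\approx0$ gives $\boldsymbol c_q\neq0$, and the multiplicative map $q\mapsto\boldsymbol c_q$ extends to $\Rat_+$ by $\iota(p/q)=\boldsymbol c_p/\boldsymbol c_q$. This extension preserves order because $\iota(q)\leq1$ for $q\leq1$.

The following two lemmas will supply conditions (A) and (B) of Proposition~\ref{prop:omit}.

\begin{Lemma}\label{lem:retract}
Let $D$ be a dense subgroup of $\Real_+$. Let $H$ be an $o$-group containing $D$ as an ordered subgroup, with $H/D$ finitely generated and torsion free. For every finite $S\subseteq H$, there is a group homomorphism $f\colon H\to D$ that fixes $D$ pointwise and is strictly increasing on $S$.
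\end{Lemma}

\begin{proof}
We have $H/D\cong\mathbb Z^m$, and we use induction on $m$. The case $m=0$ is trivial. Otherwise, lifting a basis gives $H=K\times\langle e\rangle$ as a group, where $D\subseteq K$ and $K/D\cong\mathbb Z^{m-1}$.

Each inequality $s<t$ between members of $S$ can be rewritten as $1<we^k$, with $w\in K$ and $k\in\mathbb Z$. Let $n\geq1$ be a common multiple of the nonzero exponents $k$. Raising to positive powers brings each inequality into one of the forms
\begin{equation}\label{eq:forms}
1<w,\qquad a<e^n,\qquad e^n<b\qquad\qquad(w,a,b\in K).
\end{equation}
These steps are reversible in any $o$-group, so it suffices that $f$ preserve the inequalities \eqref{eq:forms}.

Every lower bound $a$ in \eqref{eq:forms} is smaller than every upper bound $b$. By induction, choose $f\colon K\to D$, fixing $D$, so that $1<f(w)$ and $f(a)<f(b)$ for all the $w,a,b$ that occur. The $n$-th powers of elements of $D$ are dense in $\Real_+$. Hence some $d\in D$ has $d^n$ above all the $f(a)$ and below all the $f(b)$. Put $f(e)=d$.
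\end{proof}

\begin{Lemma}\label{lem:lex}
Every nontrivial rational product chain is a homomorphic image of one that omits $T$.
\end{Lemma}

\begin{proof}
Given $\Pch(G,\iota)$, order $G'=G\times\Rat_+$ lexicographically, comparing first coordinates first, and put
\[
\iota'(q)=(\iota(q),q).
\]
Both $\iota'$ and the projection $G'\to G$ are order preserving homomorphisms, and the projection maps $\Pch(G',\iota')$ onto $\Pch(G,\iota)$. Now read second coordinates in $\Pch(G',\iota')$. For $p,q\in(0,1)\cap\Rat$ we have $\boldsymbol c_q\neq1$, and $(g,r)^n=\boldsymbol c_p$ forces $r^n=p$ with $r$ rational. Also $0^n\neq\boldsymbol c_p$. So this chain omits $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Being a chain that omits $T$ is expressed by universal sentences true in $\QP$. Conversely, let $\A=\Pch(G,\iota)$ omit $T$. The kernel of $\iota$ is a convex subgroup of the Archimedean group $\Rat_+$. It is proper because $\boldsymbol c_q\neq1$, so it is trivial, and we may regard $\Rat_+$ as an ordered subgroup of $G$.

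The quotient $G/\Rat_+$ is torsion free. For suppose that $g^n=p\in\Rat_+$, where we may assume $g<1$. As $\A$ omits $T$, we have $p=r^n$ for some $r\in\Rat_+$, and so $g=r$.

Let $E\subseteq A$ be finite, with $0,1\in E$. Apply Lemma~\ref{lem:retract} to $D=\Rat_+$, $S=E\smallsetminus\{0\}$, and the group $H$ generated by $D\cup S$. Setting $f(0)=0$, we obtain a strictly increasing map $E\to[0,1]\cap\Rat$ that preserves constants, products, and quotients. It therefore preserves all the operations, as far as they stay in $E$. Thus $\A$ partially embeds into $\QP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
The constants are distinct in $\F_\RPA$, because they are distinct in $\QP$. So they form a copy of $\QP$ in $\F_\RPA$. Theorem~\ref{thm:chains} now gives (A), and Lemma~\ref{lem:lex} is (B). The chains that omit $T$ include $\QP$ and belong to $\QQ(\QP)$, so Proposition~\ref{prop:omit}(i) yields both assertions.
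\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
The axioms of $\rp$ and the base are decidable sets, so the admissible rules can be enumerated. The other rules can be enumerated by searching for counterexamples in $\QP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $\K$ algebraize the extension. Suppose first that $\K$ satisfies $\boldsymbol c_q\approx1$ for some $q<1$. Then it satisfies $\boldsymbol c_p\approx1$ for all $p>0$, since $q^n\leq p$ for large $n$. Such quasivarieties are, up to term equivalence, just the quasivarieties of product algebras. By Theorem~\ref{thm:CM} there are three of them, each is a variety, and their logics are HSC.

Otherwise the constants are distinct in $\F_\K$, since $\boldsymbol c_p=\boldsymbol c_q$ with $p<q$ would give $\boldsymbol c_{p/q}=1$. So $\QP\in\K$. By Theorem~\ref{thm:base}, $\F_\RPA\in\K$, whence $\VV(\K)=\RPA$, and the extension is SC exactly when $\K=\QQ(\QP)$. Proposition~\ref{prop:omit}(ii) and (iii) give the assertions about ASC and PSC, as a join of constants is a constant. Finally, the rules $\boldsymbol c_q\rhd0$ with $q<1$ hold in $\QP$. Every nontrivial subquasivariety of $\QQ(\QP)$ therefore falls under this second case and contains $\QP$. So $\QQ(\QP)$ is minimal, and its logic is HSC.
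\end{proof}

\section{Structural completeness in rational G\"odel logic}\label{sec:g}

Proposition~\ref{prop:omit} also covers the extensions of $\rg$, without a prior classification of varieties.

\begin{Theorem}[{\cite[Thms.~8.1, 8.2, and 8.4]{GHMS}}]
Let $\vdash$ be a consistent extension of $\rg$, algebraized by $\K$. Let $I$ be the set of those $q$ for which $\boldsymbol c_q$ is not a theorem.
\begin{enumerate}[\normalfont(i)]
\item The rules $\boldsymbol c_q\lor z\rhd z$ with $q\in I$ form a base for $\vdash$. If $I$ has a maximum $p$, the rule for $p$ suffices.
\item Each of HSC, SC, and ASC holds exactly when $\K$ is generated as a quasivariety by a chain.
\item The following are equivalent: $\vdash$ is PSC; any two nontrivial members of $\K$ embed into a common member; all nontrivial members of $\K$ have isomorphic subalgebras of constants.
\end{enumerate}
\end{Theorem}

\begin{proof}
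Put $\W=\VV(\K)$ and $T=\{\boldsymbol c_q:q\in I\}$. In a G\"odel chain, $a\to b=b$ whenever $a>b$. Hence a map between G\"odel chains is a homomorphism if it preserves order and bounds and identifies only elements that it sends to $1$.

Let $\C$ be the chain $I\cup\{1\}$ formed by the constants of $\F_\W$. If $I$ has a maximum $p$, obtain $\C_n$ by inserting $t_1<\dots<t_n$ between $\boldsymbol c_p$ and $1$. Otherwise consider only $\C_0=\C$.

Let $\A$ be any rational G\"odel chain in which $\boldsymbol c_q\neq1$ exactly for $q\in I$. Let $E\subseteq A$ be finite and contain $0$, $1$, and $\boldsymbol c_p$ if $p$ exists. The constants, together with the $n$ elements of $E$ strictly between $\boldsymbol c_p$ and $1$, form a copy of $\C_n$ in $\A$; here $n=0$ if $p$ does not exist. Each remaining element of $E$ lies between two consecutive constants of $E$, and infinitely many constants lie between these two. Moving the remaining elements onto constants, in increasing order, embeds $E$ into $\C_n$.

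For (A), it now suffices to embed each $\C_n\in\W$ with $n\geq1$ into $\F_\W$. We use the method of \cite{DW73}, as adapted in \cite{GHMS}. Put $\varphi_0=\boldsymbol c_p$ and $\varphi_i=x_i\lor(x_i\to\varphi_{i-1})$. In a chain, $\varphi_i=x_i$ if $x_i>\varphi_{i-1}$, and $\varphi_i=1$ otherwise. So the map that fixes the constants and sends $t_i$ to $\varphi_i$ becomes a homomorphism after any evaluation in a chain of $\W$. It is therefore a homomorphism into $\F_\W$, and $x_i\mapsto t_i$ gives a left inverse.

For (B), let $\A\in\W$ be a nontrivial chain that does not omit $T$. Insert the set $\{q\in I:\boldsymbol c_q^{\A}=1\}$ just below the top, and let the new elements interpret the corresponding constants. The new chain omits $T$ and collapses onto $\A$. The embedding argument above applies to it with $n=0$, so it partially embeds into $\C$ and belongs to $\W$.

Proposition~\ref{prop:omit} now gives (i) and the equivalence of ASC and SC. If $\vdash$ is SC, it derives $\boldsymbol c_q\rhd0$ for $q\in I$. Its consistent extensions then have the same set $I$ and are SC by (i), so $\vdash$ is HSC. Moreover, $\K$ is then generated by the increasing sequence of those $\C_n$ that lie in $\W$, and hence by their union, which is a chain. Conversely, a chain that generates $\K$ omits $T$, so the base holds in $\K$. This proves (ii).

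By Proposition~\ref{prop:omit}(iii), $\vdash$ is PSC exactly when the constants form a copy of $\C$ in every nontrivial member of $\K$. As $\C\in\K$, this is the last condition in (iii). That condition follows from joint embedding, which in turn holds in the quasivariety of every algebraizable PSC logic \cite{MRW20}.
\end{proof}

\section{Rational {\L}ukasiewicz logic}\label{sec:l}

The additive group $\Rat$ is divisible, so in this case there are no irrational roots to exclude and Lemma~\ref{lem:retract} applies to every chain. For MV-chains without constants, a related argument based on Farkas' lemma appears in \cite{BoPa13}.

\begin{Theorem}[{\cite[Thm.~9.1]{GHMS}}]
The only consistent extension of $\rl$ is $\rl$ itself. In particular, $\rl$ is HSC.
\end{Theorem}

\begin{proof}
We write groups additively. A nontrivial MV-chain is an interval $[0,u]$ in an $o$-group $G$ with strong unit $u$, with $a\cdot b=\max(0,a+b-u)$ and $a\to b=\min(u,u-a+b)$. Homomorphisms between such intervals extend to order preserving homomorphisms of the groups \cite[Ch.~7]{CDM00}. Thus the constants of a nontrivial rational MV-chain identify $\Rat$ with an ordered subgroup of $G$, with $u=1$. Since $\Rat$ is divisible, $G/\Rat$ is torsion free.

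Given a finite $E\subseteq[0,u]$, let $S$ consist of $0$, $1$, and the elements $a$, $a+b-1$, and $1-a+b$ for $a,b\in E$. Apply Lemma~\ref{lem:retract} to the group generated by $\Rat\cup S$, identifying $\Rat$ with $D=\{2^q:q\in\Rat\}$. The resulting map embeds $E$ into the rational MV-algebra $\QL$ on $[0,1]\cap\Rat$. Hence every rational MV-chain, and so every rational MV-algebra, lies in $\QQ(\QL)$. On the other hand, $\QL$ is simple, so the constants form a copy of it in every nontrivial rational MV-algebra. There is therefore no proper nontrivial subquasivariety.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD94} M.~E. Adams and W.~Dziobiak. $Q$-universal quasivarieties of algebras. \emph{Proc. Amer. Math. Soc.}, 120:1053--1059, 1994.

\bibitem{Be91} C.~Bergman. Structural completeness in algebra and logic. In \emph{Algebraic Logic}, Colloq. Math. Soc. J\'anos Bolyai 54, pages 59--73. North-Holland, 1991.

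\bibitem{BP89} W.~J. Blok and D.~Pigozzi. \emph{Algebraizable Logics}. Mem. Amer. Math. Soc., no.~396, 1989.

\bibitem{BoPa13} M.~Botur and J.~Paseka. On the extensions of Di Nola's Theorem. arXiv:1305.3408, 2013.

\bibitem{CDM00} R.~Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici. \emph{Algebraic Foundations of Many-Valued Reasoning}. Kluwer, 2000.

\bibitem{CM09} P.~Cintula and G.~Metcalfe. Structural completeness in fuzzy logics. \emph{Notre Dame J. Form. Log.}, 50(2), 2009.

\bibitem{DW73} W.~Dzik and A.~Wro\'nski. Structural completeness of G\"odel's and Dummett's propositional calculi. \emph{Studia Logica}, 32:69--73, 1973.

\bibitem{EGN08} F.~Esteva, L.~Godo, and C.~Noguera. Rational completeness results for prominent propositional fuzzy logics with truth-constants. IIIA--CSIC, 2008.

\bibitem{GHMS} J.~Gispert, Z.~Hanikov\'a, T.~Moraschini, and M.~Stronkowski. Structural completeness in many-valued logics with rational constants. \emph{Notre Dame J. Form. Log.}, 63(3):261--299, 2022.

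\bibitem{Go98} V.~A. Gorbunov. \emph{Algebraic Theory of Quasivarieties}. Consultants Bureau, 1998.

\bibitem{Ha98} P.~H\'ajek. \emph{Metamathematics of Fuzzy Logic}. Kluwer, 1998.

\bibitem{HGE96} P.~H\'ajek, L.~Godo, and F.~Esteva. A complete many-valued logic with product-conjunction. \emph{Arch. Math. Logic}, 35:191--208, 1996.

\bibitem{Je10} E.~Je\v r\'abek. Bases of admissible rules of {\L}ukasiewicz logic. \emph{J. Logic Comput.}, 20:1149--1163, 2010.

\bibitem{MRW20} T.~Moraschini, J.~G. Raftery, and J.~J. Wannenburg. Singly generated quasivarieties and residuated structures. \emph{Math. Log. Q.}, 66:150--172, 2020.

\bibitem{Pa79} J.~Pavelka. On fuzzy logic I, II, III. \emph{Z. Math. Logik Grundlag. Math.}, 25, 1979.

\bibitem{RZ60} A.~Robinson and E.~Zakon. Elementary properties of ordered abelian groups. \emph{Trans. Amer. Math. Soc.}, 96:222--236, 1960.

\bibitem{Ry97} V.~V. Rybakov. \emph{Admissibility of Logical Inference Rules}. Elsevier, 1997.

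\bibitem{SCEGN06} P.~Savick\'y, R.~Cignoli, F.~Esteva, L.~Godo, and C.~Noguera. On product logic with truth-constants. \emph{J. Logic Comput.}, 16:205--225, 2006.

\bibitem{We90} V.~Weispfenning. Existential equivalence of ordered abelian groups with parameters. \emph{Arch. Math. Logic}, 29:237--248, 1990.

\end{thebibliography}

\end{document}
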